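# Existence of Equilibrium in Common Agency with Moral Hazard

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper settles the pure-strategy existence problem for the game of Bernheim and Whinston (1986), in which risk-neutral principals offer outcome-contingent payments to a risk-averse agent whose action is hidden. An equilibrium with participation was known to exist when there are two outcomes (Fraysse, 1993). I show that this restriction is exactly the right one. Fix any number of principals above one, any smooth strictly risk-averse utility, and any compact convex set of full-support outcome distributions. Existence is guaranteed if and only if the outcome has a two-valued sufficient statistic. Otherwise it fails for some strictly convex effort cost, with identical principals and arbitrarily large gains from trade. It fails even with three outcomes, one-dimensional effort, monotone likelihood ratios, and a valid first-order approach. I then show that menus restore existence under the spanning condition, for a class of utilities that includes CARA and CRRA with coefficient at least one.

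## 1 Introduction

A manager answers to several investors, a distributor carries the goods of several producers, and a public agency reports to several political bodies. In each case, principals who cannot observe the agent's effort try independently to reward it. Bernheim and Whinston (1986) gave the standard model of this situation. They showed that in equilibrium the principals' contracts add up to the cheapest contract that implements the chosen action, and that free riding typically distorts this action.

These conclusions presuppose an equilibrium in which the agent works for the principals. Bernheim and Whinston established existence in special cases, and Fraysse (1993) established it for two outcomes. To my knowledge, neither a general proof nor a counterexample has been available. Standard fixed-point theorems do not apply, because a principal's payoff need not be quasiconcave in his contract.

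I show that the answer is negative and identify exactly where existence ends. Call a set of outcome distributions **binary** if the outcome has a two-valued sufficient statistic for the action. For every smooth strictly risk-averse agent, a convex technology guarantees existence if and only if it is binary (Proposition 1). Example 1 is a counterexample with three actions and three outcomes that can be checked by hand.

The reason is that incentives are provided in utility but paid for in money. With three or more outcomes, the cheapest way to provide given utility incentives changes as effort rises, because pay is shifted away from the outcomes that have become more likely. Higher effort can therefore come with *weaker* monetary incentives. Each principal responds to the monetary incentives already in place, so best responses can cycle.

The second result is positive. Suppose the distributions lie on a line segment. Let each principal offer a menu consisting of a base contract plus any bet that is fair under every action. The agent's **indirect utility** from a principal's contract then depends on only two numbers, and effort again moves with monetary incentives. If marginal utility and its reciprocal are convex, a pure equilibrium exists for any number of outcomes and any continuous cost (Proposition 2). No bet is taken on the equilibrium path.

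**Related literature.** The closest papers are Bernheim and Whinston (1986) and Fraysse (1993). Lemma 1 below is the aggregation argument of the former. The positive half of Proposition 1 is essentially the theorem of the latter, and I include a proof only for completeness. The converse and Proposition 2 are new.

Martimort and Stole (2012) develop the aggregation argument into a theory of self-generating programs and derive existence theorems for particular adverse selection and moral hazard specifications. Carmona and Fajardo (2009) prove existence in menu games under compactness and continuity assumptions, allowing mixed strategies. Other existence results concern continuous time (Mastrolia and Ren, 2018) or principals with worst-case objectives (Marku, Ocampo and Tondji, 2024). The nonexistence example of Myerson (1982) relies on interaction between several agents. Cost minimization in utility units and the spanning condition come from Grossman and Hart (1983).

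Peters (2001) and Martimort and Stole (2002) provide the foundation for studying menus. Attar, Piaser and Porteiro (2007) show that menus can enlarge the equilibrium set under moral hazard. The use of untraded contracts to deter deviations is familiar from nonexclusive insurance (Hellwig, 1983; Bisin and Guaitoli, 2004; Attar and Chassagnon, 2009). In Section 4, I absorb rivals' menus into the agent's indirect utility and then solve a single-principal problem. Feng (2026) develops this reduction systematically for screening games.

Section 2 presents the model. Section 3 treats single contracts and Section 4 treats menus. Section 5 concludes. Proofs are in the Appendix.

## 2 Setup

There are $n\ge2$ principals (he), one agent (she), and $N\ge 2$ outcomes. The agent's hidden action is a distribution $p$ in a **technology** $P$, a nonempty compact set of strictly positive probability vectors in $\mathbb R^N$. Her cost $g:P\to\mathbb R$ is continuous.

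Her utility of money $v:(\underline y,\infty)\to\mathbb R$, where $\underline y\ge-\infty$, is $C^2$ with $v'>0>v''$ and tends to $-\infty$ at $\underline y$. Set $v=-\infty$ at and below $\underline y$. Her reservation utility is normalized to $0$, which lies in the range of $v$. Write $h=v^{-1}$, so $h',h''>0$. Functions, products and quotients of vectors are taken coordinatewise, and scalars stand for constant vectors. Let $\operatorname{osc}(x)=\max_i x_i-\min_i x_i$.

Principal $j$ has benefits $q^j\in\mathbb R^N$, and $q=\sum_jq^j$. The timing is:

- The principals simultaneously offer contracts $y^j\in\mathbb R^N$. Let $y=\sum_jy^j$.
- The agent accepts all contracts or none. If she rejects, everyone receives $0$.
- If she accepts, she chooses $p\in P$. She receives $p\cdot v(y)-g(p)$, and principal $j$ receives $p\cdot(q^j-y^j)$.

**Definition 1.** An *equilibrium* is a subgame perfect equilibrium in pure strategies. It is *active* if the agent accepts on the equilibrium path. The economy is *viable* if some $\underline p\in\arg\min g$ satisfies $g(\underline p)<\sup v$ and $\underline p\cdot q\ge h(g(\underline p))$.

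Inactive equilibria always exist, since every principal can demand a prohibitive fee. The existence problem concerns active ones. Viability says that hiring the agent at a flat wage makes no loss.

**Definition 2.** $P$ satisfies the *spanning condition* if it lies in a line segment. It is *binary* if the outcomes can be split into two nonempty cells such that the conditional distribution on each cell is the same for all $p\in P$.

Under spanning, I write actions as $p_a=p_0+a\Delta$ with $a$ in a compact set $A\subseteq[0,1]$, where $p_0\neq p_1$ are strictly positive. I write $g(a)$ for $g(p_a)$ and $\mathbb E_a$ for expectation under $p_a$. The **score** $\sigma=\sigma(a)=\Delta/p_a$ satisfies
$$\mathbb E_a\sigma=0,\qquad \Delta\cdot x=\mathbb E_a[\sigma x],\qquad \partial_a\sigma=-\sigma^2 .$$
Since $\sigma(a)=\sigma(0)/(1+a\sigma(0))$, the score ranks outcomes in the same way at every $a$. A segment is binary exactly when the score takes two values.

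## 3 Single Contracts

**Proposition 1.** *Fix $n\ge2$, a utility $v$, and a convex technology $P$.*

1. *If $P$ is binary, every viable economy with technology $P$ has an active equilibrium.*
2. *If $P$ is not binary, there are a strictly convex cost $g$ with $\min g=0$ and a vector $\xi\in\mathbb R^N$ such that, for every $L\in\mathbb R$, the economy with $q^1=\dots=q^n=L+\xi$ has no active equilibrium.*

*In part 2, if $P$ is a segment, it can be parametrized so that $g\in C^2[0,1]$, $g(0)=g'(0)=0$, $g''>0$, and $\xi$ is a positive multiple of $\sigma(0)$.*

For large $L$, the economies in part 2 are viable, with arbitrarily large gains from trade. When $P$ is a segment, they also satisfy the standard regularity conditions of Rogerson (1985). With outcomes ordered by the score, likelihood ratios and benefits are monotone, the distribution function is linear in effort, and the agent's problem is strictly concave.

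### 3.1 Reduction to a Single-Principal Problem

Call $(y,p)$ **implementable** if $p$ is optimal for the agent under $y$ and gives her at least $0$. Call it **attainable** if it is a limit of pairs in which the action is uniquely optimal and gives her strictly more than $0$. If $P$ is convex and $g$ is strictly convex, every implementable pair is attainable, as one sees by replacing $y$ with $h(v(y)+\varepsilon)$.

**Lemma 1** (Bernheim and Whinston, 1986). *If an active equilibrium has aggregate contract $y$ and action $p$, then for every attainable $(y',p')$,*
$$p\cdot(q-y)\ \ge\ p'\cdot\big(q+(n-1)y-ny'\big).\tag{1}$$

Under spanning, suppose each action $a$ has a unique cheapest implementing contract $y(a)$, and that $(y(a),p_a)$ is attainable. Define
$$C(a)=p_a\cdot y(a),\qquad I(a)=\Delta\cdot y(a),\qquad Q=\Delta\cdot q .$$
Here $I(a)$ is the **monetary incentive**, the rate at which expected pay rises with effort. Taking $p'=p$ in (1) shows that an equilibrium with action $a$ has $y=y(a)$. Inequality (1) then requires
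$$a\in\arg\max_{t\in A}F(t\mid a),\qquad F(t\mid a):=t\,[Q+(n-1)I(a)]-nC(t).\tag{2}$$

**Why can (2) have no solution?** If $I$ is nondecreasing, a higher conjectured action favors higher maximizers. If $I$ decreases somewhere, the maximizers can jump down across the diagonal.

**Example 1.** Let $n=2$ and $N=3$. Let $v(y)=\sqrt y-13.928$ for $y\ge1/4$, extended below $1/4$ in any way that meets the standing assumptions. For convenience, index actions by $a\in\{0,1,2\}$, with $\Delta=(-9,0,9)/1000$.

| $a$ | $1000\,p_a$ | $g(a)$ | $\sqrt{y(a)}$ | $C(a)$ | $I(a)$ |
|---|---|---|---|---|---|
| 0 | $(19,980,1)$ | $0$ | $(13.928,\,13.928,\,13.928)$ | $193.989184$ | $0$ |
| 1 | $(10,980,10)$ | $0.072$ | $(10,\,14,\,18)$ | $196.32$ | $2.016$ |
| 2 | $(1,980,19)$ | $0.198$ | $(0.826,\,14.126,\,14.826)$ | $199.730076$ | $1.972152$ |

Action $0$ is implemented most cheaply by a flat wage. For $a\ge1$, implementation requires $p_a\cdot u\ge g(a)$ and $\Delta\cdot u\ge g(a)-g(a-1)$, where $u=v(y)$. The listed contracts meet both constraints with equality, and $h'(u)=2\sqrt y$ is an increasing affine function of $\sigma(a)$. They therefore satisfy the Kuhn–Tucker conditions of a strictly convex program and are its unique solutions. The remaining incentive constraints are slack because $0.072<0.126$. A small raise in the third outcome shows that each pair is attainable.

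Let $q^1=q^2=L+(0,134,268)$, so $Q=4.824$. Then
$$\begin{aligned}
F(1\mid0)-F(0\mid0)&=4.824-4.661632>0,\\
F(2\mid1)-F(1\mid1)&=4.824+2.016-6.820152>0,\\
F(1\mid2)-F(2\mid2)&=6.820152-4.824-1.972152>0 .
\end{aligned}$$
No action satisfies (2), so there is no active equilibrium. The violations of (1) are strict, and the cheapest contracts vary continuously with the data. Nonexistence therefore holds on an open set of distributions, costs and benefits.

### 3.2 Constructing Economies without Equilibrium

Proposition 1 requires such a cycle for every utility and every non-binary technology. The construction has three steps.

**Step 1: How monetary incentives vary with effort.** Let $P$ be a non-binary segment. Consider the cheapest utility vector with mean $k$ and slope $s$:
$$\min_u\ p_a\cdot h(u)\quad\text{s.t.}\quad p_a\cdot u=k,\quad \Delta\cdot u=s.\tag{3}$$

**Lemma 2.** *There is $\rho>0$ such that the following hold for $(a,k,s)\in\mathcal R=[0,1]\times[-\rho,\rho]^2$.*

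1. *Problem (3) has a unique solution $u$. It satisfies $h'(u)=\lambda+\mu\sigma(a)$, and $u,\lambda,\mu$ are $C^1$.*
2. *Let $\hat I=\Delta\cdot h(u)$, $\iota=\partial_s\hat I$ and $\kappa=-(\partial_a+s\partial_k)\hat I$. Then $\iota$, $\hat I/s$ and $\mu/s$ extend to continuous positive functions on $\mathcal R$. Moreover, $\kappa\mu/\iota=\hat I^{\,3}\Theta$, where $\Theta$ is continuous and positive on $\mathcal R$ and $\Theta(\cdot,0,0)$ is not constant. In particular, $\kappa>0$ when $s>0$.*
3. *If $g\in C^2[0,1]$ satisfies $g(0)=g'(0)=0$, $g''>0$ and $g'<\rho$, then $y(a)=h(u(a,g(a),g'(a)))$ is the unique cheapest contract implementing $a$, and*
$$C'=I+\mu g'',\qquad I'=\iota g''-\kappa.\tag{4}$$

The term $\kappa$ measures the shift of pay away from outcomes that have become more likely. It vanishes for a binary technology.

**Step 2: A cost that rules out every action.** The first-order condition for (2) is $I+n\mu g''=Q$. I treat it as a differential equation for $g$, so that it holds on a whole interval of actions. When the marginal benefit is small, the solution must make $I$ decrease somewhere.

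**Lemma 3.** *After exchanging the endpoints of the segment if necessary, there is $a_0\in(0,1)$ with the following property. For every sufficiently small $Q_0>0$, there are $\bar a\in(a_0,1)$ and a cost $g$ as in Lemma 2(3), with $\max g'=O(Q_0)$, such that $I'(\bar a)<0$ and*
$$I+n\mu g''\le Q_0\ \text{ on }[0,a_0],\qquad I+n\mu g''=Q_0\big(1+(a-\bar a)^+\big)\ \text{ on }[a_0,1].\tag{5}$$

If $Q$ is slightly above $Q_0$, only one action satisfies the first-order condition, and it lies just above $\bar a$. Because $I'(\bar a)<0$, a discrete reduction in effort from that action is profitable.

**Step 3: From segments to general technologies.** Every non-binary convex technology contains a non-binary segment. I make it costly for the agent to leave that segment. The next lemma ensures that equilibrium incentives are too weak to make her leave it.

**Lemma 4.** *Let $P$ be convex and $g$ strictly convex, and let $p_{\min}=\min_{p\in P}\min_ip_i$. In every active equilibrium, $\operatorname{osc}(y)\le\operatorname{osc}(q)/(2p_{\min}^2)$.*

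**Remark 1.** Part 2 of Proposition 1 does not depend on how the agent breaks ties. Her optimal action is unique. Suppose she accepts with probability $\pi\in(0,1)$, and let $X_j$ be principal $j$'s payoff conditional on acceptance. He can force rejection, so $X_j\ge0$. Every deviation therefore yields at most $\pi X_j\le X_j$, which is all that Lemmas 1 and 4 use.

## 4 Menus

Assume the spanning condition, and let
$$W=\{w\in\mathbb R^N:\ p_0\cdot w=\Delta\cdot w=0\}$$
be the space of bets that are fair under every action. In the **menu game**, each principal offers a set of contracts. The agent either rejects all menus or selects one contract from each and chooses an action.

Admissible menus are the nonempty compact sets and the translates of $W$. This ensures that the agent always has an optimal choice. The proof bounds a deviator's payoff contract by contract, so no other menu under which she has an optimal choice is profitable either.

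**Proposition 2.** *Suppose the economy is viable and satisfies the spanning condition, and that*
$$v'\text{ and }1/v'\text{ are convex}.\tag{MU}$$
*Then the menu game has an active equilibrium. Each principal $j$ offers a menu $y^j+W$, and the agent selects $y^j$.*

Condition (MU) holds for CARA utility and for CRRA utility with coefficient at least one. For these utilities, each viable segment economy in part 2 of Proposition 1 has an active equilibrium in menus and none in single contracts.

If a principal's rivals offer such menus, the agent can add any element of $W$ to her aggregate contract $y$. Only $m=p_0\cdot y$ and $I=\Delta\cdot y$ then matter to her.

**Definition 3.** The agent's *indirect utility* is
$$U(m,I)=\max_{a\in A}\{V(a,m,I)-g(a)\},\qquad V(a,m,I)=\max\{p_a\cdot v(y):\ p_0\cdot y=m,\ \Delta\cdot y=I\}.$$
An action is *optimal at* $(m,I)$ if it attains $U(m,I)$.

The function $V$ is defined for all $a\in[0,1]$. It is finite exactly when $(m,I)$ lies in $\mathcal D$, the image of $(\underline y,\infty)^N$ under $y\mapsto(p_0\cdot y,\Delta\cdot y)$, which is an open set.

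**Lemma 5.** *On $[0,1]\times\mathcal D$, the function $V$ is $C^1$ with $V_m>0$. Let $\theta=V_I/V_m$.*

1. *$\theta$ is strictly increasing in $a$.*
2. *$a-\theta$ has the sign of $I$.*
3. *If (MU) holds or the segment is binary, then $V_m$ is nonincreasing in $a$ whenever $I\ge0$.*

Part 1 is single crossing in *monetary* incentives, which rules out the reversal in Example 1. Part 3 says that wealth discourages effort, so a deviating principal gains nothing by leaving the agent a rent.

Orient the segment so that $Q\ge0$. Let $m(I)$ solve $U(m,I)=0$, and define
$$\Gamma=\{(I,a):\ 0\le I\le Q,\ a\text{ is optimal at }(m(I),I)\}.$$

**Lemma 6.** *Suppose the economy is viable and that (MU) holds or the segment is binary. Then $m(\cdot)$ is well defined and continuous, and $\Gamma$ is nonempty, compact and totally ordered in the coordinatewise order. If $B\in[0,Q]$, $U(m,I)\ge0$, and $a$ is optimal at $(m,I)$, then*
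$$a(B-I)-m\ \le\ \max_{(I',a')\in\Gamma}\ \{a'(B-I')-m(I')\}.\tag{6}$$

The right side of (6) is the problem of a single principal with marginal benefit $B$. Its greatest solution is monotone in $B$, and Proposition 2 follows from Tarski's theorem. When the technology is binary, the bets are redundant. This gives Fraysse's result in the form needed for Proposition 1.

**Corollary 1.** *Every viable economy with a binary technology has an active equilibrium in single contracts.*

## 5 Conclusion

In the Bernheim–Whinston game, an active pure-strategy equilibrium is guaranteed on a convex technology exactly when the technology is binary. The usual regularity conditions of the moral hazard literature do not secure it. Under spanning and (MU), unused menu items do.

Two questions are not answered here. One is whether the economies of Section 3 have active equilibria in which the principals randomize. The other is whether menus restore existence in this model without spanning or without (MU).

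## Appendix A Proofs for Single Contracts

### A.1 Proof of Lemma 1

Let $(y_\nu,p_\nu)\to(y',p')$ be as in the definition of attainability. If principal $j$ offers $y_\nu-y+y^j$, the agent must accept and choose $p_\nu$. Hence
$$p\cdot(q^j-y^j)\ge p_\nu\cdot(q^j-y^j+y-y_\nu).$$
Sum over $j$ and take the limit. ∎

### A.2 Proof of Lemma 2

**Part 1.** By strict convexity, any solution of
$$h'(u)=\lambda+\mu\sigma,\qquad \mathbb E_au=k,\qquad \mathbb E_a[\sigma u]=s\tag{7}$$
is the unique solution of (3). At $s=0$, system (7) is solved by $u=k$, $\lambda=h'(k)$, $\mu=0$.

The Jacobian in $(u,\lambda,\mu)$ is nonsingular. Indeed, suppose $h''(u)\,du=d\lambda+\sigma\,d\mu$ and $\mathbb E_a[du]=\mathbb E_a[\sigma\,du]=0$. Then $\mathbb E_a[h''(u)(du)^2]=0$, so $du=0$ and $d\lambda=d\mu=0$. The implicit function theorem, uniqueness, and compactness of $[0,1]$ give the claim.

**Part 2.** At $s=0$ we have $\hat I=\mu=0$. Differentiating (7) there gives $\partial_s\hat I=h'(k)>0$ and $\partial_s\mu=h''(k)/\mathbb E_a\sigma^2>0$. After shrinking $\rho$, both derivatives are positive on $\mathcal R$. The ratios $\hat I/s$ and $\mu/s$ are averages of these derivatives, so they extend to continuous positive functions.

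Let $D=\partial_a+s\partial_k$. Applying $D$ to (7), and using $\mathbb E_a[\sigma u]=\Delta\cdot u$, gives
$$h''(u)Du=D\lambda+\sigma D\mu-\mu\sigma^2,\qquad \mathbb E_a[Du]=\mathbb E_a[\sigma Du]=0.\tag{8}$$
Hence
$$\kappa=-\mathbb E_a[\sigma(\lambda+\mu\sigma)Du]=-\mu\,\mathbb E_a[\sigma^2Du]=\mathbb E_a[h''(u)(Du)^2].$$

Let $e$ be the residual from projecting $\sigma^2$ on $1$ and $\sigma$ with weights $p_a/h''(u)$. By (8), $h''(u)Du+\mu e$ is affine in $\sigma$ and orthogonal, with these weights, to every affine function of $\sigma$. It is therefore zero, and
$$\kappa=\mu^2\Psi,\qquad \Psi=\min_{\alpha,\beta}\ \mathbb E_a\!\left[\frac{(\sigma^2-\alpha-\beta\sigma)^2}{h''(u)}\right].$$
The function $\Psi$ is continuous. It is positive because $\sigma$ takes at least three values. Put $\Theta=\Psi\,(\mu/\hat I)^3/\iota$, which extends to a continuous positive function on $\mathcal R$. Then $\kappa\mu/\iota=\hat I^3\Theta$, and
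$$\Theta(a,0,0)=\frac{h''(0)^2}{h'(0)^4}\,\psi(a),\qquad \psi(a)=\frac{\min_{\alpha,\beta}\mathbb E_a(\sigma^2-\alpha-\beta\sigma)^2}{(\mathbb E_a\sigma^2)^3}.$$

It remains to show that $\psi$ is not constant. Let $a^\dagger>1$ be the first positive $a$ at which a coordinate of $p_0+a\Delta$ vanishes. On $[0,a^\dagger)$, the function $\psi$ is positive. It is also rational in $a$, since it equals $(M_4-M_2^2-M_3^2/M_2)/M_2^3$ with $M_r=\sum_i\Delta_i^r/p_{a,i}^{\,r-1}$.

Let $\tau=a^\dagger-a\downarrow0$. On the vanishing coordinates $\sigma=-1/\tau$, and on the others $\sigma$ stays bounded. Thus $\mathbb E_a\sigma^2$ has exact order $1/\tau$. Choosing $\alpha=0$ and $\beta=-1/\tau$ bounds the numerator of $\psi$ by $O(\tau^{-2})$. Hence $\psi=O(\tau)\to0$. So $\psi$ is a nonconstant rational function, and it is not constant on $[0,1]$.

**Part 3.** Let $u=u(a,g(a),g'(a))$. Since $g$ is convex and $\Delta\cdot u=g'(a)$, this vector implements $a$ with utility $0$. For any $\tilde u$ that implements $a$, convexity of $h$ gives
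$$p_a\cdot h(\tilde u)-p_a\cdot h(u)\ \ge\ \lambda\,(p_a\cdot\tilde u-g(a))+\mu\,(\Delta\cdot\tilde u-g'(a)),$$
strictly if $\tilde u\neq u$.

The first term is nonnegative because $\lambda=\mathbb E_ah'(u)>0$. The second vanishes for $a\in(0,1)$ by the agent's first-order condition, and at $a=0$ because $\mu=0$. At $a=1$ it is nonnegative because $\mu>0$ and $\Delta\cdot\tilde u\ge g'(1)$. So $h(u)$ is the unique cheapest contract.

Along the path, the total derivative $\dot u$ satisfies $p_a\cdot\dot u=0$ and $\Delta\cdot\dot u=g''$. Therefore $C'=I+\mathbb E_a[(\lambda+\mu\sigma)\dot u]=I+\mu g''$. The formula for $I'$ is the chain rule. ∎

### A.3 Proof of Lemma 3

Exchanging the endpoints replaces $\psi(a)$ with $\psi(1-a)$. By Lemma 2, we can therefore choose the orientation, points $0<a_0<a_1<a_2<1$, and $\delta\in(0,1)$, and then shrink $\rho$, so that
$$\Theta(a,k,s)\le(1-\delta)\,\Theta(a_2,k',s')\quad\text{for all }a\in[a_0,a_1]\text{ and }k,s,k',s'\in[-\rho,\rho].\tag{9}$$
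Fix $K$ such that, on $\mathcal R\cap\{s\ge0\}$, we have $s\le K\hat I$, $\mu\le Ks$, and $\iota,\Theta\ge1/K$. None of these constants depends on $Q_0$. Take $Q_0<\rho/(4K)$.

**The differential equation.** For a continuous nondecreasing $T:[0,1]\to[Q_0,2Q_0]$, consider
$$g''=\frac{T(a)-\hat I(a,g,g')}{n\,\mu(a,g,g')+(a_0-a)^+},\qquad g(0)=g'(0)=0.\tag{10}$$
Where the denominator is positive, the right side is continuous and locally Lipschitz in $(g,g')$. So (10) has a unique maximal solution in that part of $\mathcal R$, and $g''(0)>0$. Write $I(a)=\hat I(a,g(a),g'(a))$. The chain rule gives $I'=\iota g''-\kappa$.

Suppose $g''$ has a first zero $a^*>0$. Then $g'(a^*)>0$ and $I(a^*)=T(a^*)$, while $I'(a^*)=-\kappa<0$. Hence $I(a)>T(a^*)\ge T(a)$ just to the left of $a^*$. This contradicts $g''>0$ there.

Thus $g''>0$ and $I<T$ throughout, which gives
$$0\le g\le g'\le 2KQ_0<\rho/2 .$$
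The denominator in (10) stays bounded away from zero. Near $a=0$ this follows from the term $(a_0-a)^+$. Elsewhere it follows because $g'$ is positive and increasing and $\mu/s$ is bounded away from zero. The solution therefore extends to $[0,1]$ and satisfies the hypotheses of Lemma 2(3).

**The incentive decreases somewhere.** Take $T\equiv Q_0$ and let $z=Q_0-I\in(0,Q_0]$. On $[a_0,1]$ we have $g''=z/(n\mu)$, so
$$I'=\frac{\iota}{n\mu}\,\big(z-nI^3\Theta\big),\tag{11}$$
where all functions are evaluated along the solution.

Suppose $I'\ge0$ on $[a_0,a_2]$. Then $z$ is nonincreasing there, and (11) gives $z(a_2)\ge nI(a_2)^3\Theta(a_2)$. By (9), for $a\in[a_0,a_1]$,
$$nI(a)^3\Theta(a)\le(1-\delta)\,nI(a_2)^3\Theta(a_2)\le(1-\delta)\,z(a).$$
Substituting into (11) and using $\mu\le2K^2Q_0$ yields
$$-z'\ \ge\ \frac{\delta}{2nK^3Q_0}\,z\quad\text{on }[a_0,a_1].$$
Hence $z(a_2)\le z(a_1)\le Q_0e^{-c/Q_0}$, where $c=\delta(a_1-a_0)/(2nK^3)$. For small $Q_0$ this implies $I(a_2)\ge Q_0/2$, and therefore
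$$\frac{nQ_0^3}{8K}\le z(a_2)\le Q_0e^{-c/Q_0}.$$
This is false for all small $Q_0$. Since $I'$ is continuous, there is $\bar a\in(a_0,a_2)$ with $I'(\bar a)<0$.

Finally, solve (10) with $T(a)=Q_0(1+(a-\bar a)^+)$. By uniqueness the solution is unchanged on $[0,\bar a]$, so $I'(\bar a)<0$ still holds. Equation (10) and $g''>0$ give (5). ∎

### A.4 Proof of Lemma 4

Let $p$ be the equilibrium action and $u=v(y)$. Fix $j$ and let $r=q^j-y^j$. For small $t>0$, principal $j$ can change the agent's utility vector to
$$u_t=u+t(r-p\cdot r)+t^2 .$$
She strictly prefers to accept, since action $p$ now gives her $t^2$ more.

Let $p^t$ be her choice. Her optimal action is unique and $P$ is compact, so $p^t\to p$ as $t\downarrow0$. Adding the optimality inequalities for $p$ and $p^t$ gives $(p^t-p)\cdot r\ge0$. The deviation therefore yields
$$p^t\cdot\big(r-h(u_t)+h(u)\big)\ \ge\ p\cdot r-t\operatorname{Cov}_p(h'(u),r)+o(t).$$
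It is not profitable, so $\operatorname{Cov}_p(h'(u),q^j-y^j)\ge0$. Summing over $j$ and writing $f=h'(u)$ gives $\operatorname{Cov}_p(f,y)\le\operatorname{Cov}_p(f,q)$.

Now use $\operatorname{Cov}_p(f,x)=\sum_{i<l}p_ip_l(f_i-f_l)(x_i-x_l)$. Since $f$ is a strictly increasing function of $y$,
$$p_{\min}^2\operatorname{osc}(f)\operatorname{osc}(y)\le\operatorname{Cov}_p(f,y)\le\tfrac12\operatorname{osc}(f)\operatorname{osc}(q).$$
Either $y$ is constant or we can divide by $\operatorname{osc}(f)>0$. ∎

### A.5 Proof of Proposition 1

Part 1 is Corollary 1, whose proof in Appendix B does not use this appendix. I prove part 2.

**Segments.** Take $Q_0$, $\bar a$ and $g$ from Lemma 3. Since $I'(\bar a)<0$, there is $b\in(a_0,\bar a)$ with $I(t)>I(\bar a)$ on $[b,\bar a)$. For $\varepsilon\in(0,1-\bar a)$, set
$$Q=(1+\varepsilon)Q_0,\qquad \xi=\frac{Q\,\sigma(0)}{n\,\Delta\cdot\sigma(0)} .$$
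Then $\Delta\cdot q=Q$ for every $L$, and $\operatorname{osc}(q)=O(Q_0)$.

By Lemmas 1 and 2, the action of an active equilibrium satisfies (2). By (4),
$$\partial_tF(t\mid a)=Q+(n-1)\big(I(a)-I(t)\big)-(I+n\mu g'')(t).$$
By (5), this derivative at $t=a$ is positive when $a<\bar a+\varepsilon$ and negative when $a>\bar a+\varepsilon$. So the only candidate is $a=\bar a+\varepsilon$; in particular, both endpoints are excluded. Holding $g$ fixed and letting $\varepsilon\downarrow0$, (5) gives
$$F(\bar a+\varepsilon\mid\bar a+\varepsilon)-F(b\mid\bar a+\varepsilon)\ \longrightarrow\ (n-1)\int_b^{\bar a}\big(I(\bar a)-I(t)\big)\,dt<0 .$$
For small $\varepsilon$, therefore, (2) has no solution.

**A non-binary convex technology contains a non-binary segment.** Singletons are binary, so $P$ has positive dimension. Let $p$ lie in its relative interior, and let $\mathcal T$ be the linear span of $\{(p'-p)/p:\ p'\in P\}$. Every $f\in\mathcal T$ has mean zero under $p$. If some $f\in\mathcal T$ takes at least three values, the segment from $p$ to $p(1+tf)$ lies in $P$ for small $t>0$ and is not binary.

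Otherwise, every nonzero $f\in\mathcal T$ takes exactly two values. Two such functions with the same level sets are proportional. If $f$ and $f'$ had different level sets, $f+tf'$ would take at least three values for all but finitely many $t$. Hence $\mathcal T$ is spanned by a single two-valued function. Then $P$ is binary, a contradiction.

**Extending the cost.** Apply the segment construction to a non-binary segment $\{p_a\}_{a\in[0,1]}\subseteq P$, and call the resulting cost $\gamma$. Keep the same benefits, and define on $P$
$$g(p)=\min_{a\in[0,1]}\big\{\gamma(a)+\|p-p_a\|_1+\|p-p_a\|_2^2\big\}.$$
The minimand is continuous and strictly convex in $(p,a)$. So $g$ is continuous and strictly convex, with $\min g=g(p_0)=0$.

If $\operatorname{osc}(u)\le2$, then $(p-p_a)\cdot u\le\|p-p_a\|_1$. Maximizing jointly over $(p,a)$ shows that, for such $u$, the agent's problem on $(P,g)$ has the same solution and value as her problem on the segment with cost $\gamma$.

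For small $Q_0$, this observation applies to two groups of contracts.

- It applies to all the contracts $y(t)$, because $v(y(t))\to0$ uniformly in $t$ as $Q_0\to0$.
- It applies to the aggregate contract $y$ of any active equilibrium. Lemma 4 gives $\operatorname{osc}(y)=O(Q_0)$, uniformly in $L$. Acceptance and $g\ge0$ give $\max_iy_i\ge h(0)$. Hence $\operatorname{osc}(v(y))\le v'(h(0)-\operatorname{osc}(y))\operatorname{osc}(y)\le2$.

An active equilibrium pair is thus implementable in the segment economy, and each $(y(t),p_t)$ is attainable in the economy on $P$. Lemma 1 again implies (2), which has no solution. ∎

## Appendix B Proofs for Menus

### B.1 Preliminaries

**Compactness.** For any constants $c$ and $k$, the set
$$\{(a,y)\in[0,1]\times\mathbb R^N:\ p_a\cdot y\le c,\ p_a\cdot v(y)\ge k\}\tag{12}$$
is a compact subset of $[0,1]\times(\underline y,\infty)^N$. It is closed because $v:\mathbb R\to[-\infty,\infty)$ is continuous. Two tangent lines with different slopes give a bound $v(x)\le c_0+c_1x-c_2|x|$ with $c_1,c_2>0$. On (12) this bounds $p_a\cdot|y|$, and hence $y$, since all probabilities are bounded away from zero.

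It follows that the maximum defining $V$ is attained, and that the agent has an optimal choice at every admissible menu profile.

**Quadrature.** I use the two-point Gauss rule (Szegő, 1975, Sections 3.3–3.4). Let $\nu$ be a positive measure on $\mathbb R$ whose support is finite and has at least two points. There is a unique monic quadratic orthogonal to $1$ and $x$ under $\nu$. Its roots $x_1<x_2$ lie in the convex hull of the support. There are weights $w_1,w_2>0$ such that
$$\int f\,d\nu=w_1f(x_1)+w_2f(x_2)$$
for every polynomial $f$ of degree at most three. If the support has exactly two points, they are the roots.

### B.2 Proof of Lemma 5

The unique maximizer $y$ in the definition of $V$ is characterized by the two constraints and
$$v'(y)=\lambda-\eta\sigma(a),\qquad\text{equivalently}\qquad p_a\,v'(y)=\lambda p_0+(\lambda a-\eta)\Delta.\tag{13}$$
The Jacobian is nonsingular by the argument in A.2, so $y,\lambda,\eta$ are $C^1$. Hence
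$$V_m=\lambda=\mathbb E_av'(y)>0,\qquad \theta=a-\eta/\lambda .$$

By (13), $y$ is strictly increasing in $\sigma$, constant, or strictly decreasing in $\sigma$, according as $\eta$ is positive, zero or negative. So $I=\operatorname{Cov}_{p_a}(\sigma,y)$ has the sign of $\eta$. This proves part 2.

Let a dot denote differentiation in $a$ at fixed $(m,I)$. Then
$$v''(y)\,\dot y=\eta\sigma^2-\dot\eta\sigma+\dot\lambda,\qquad \mathbb E_a[\dot y]=\mathbb E_a[\sigma\dot y]=0 .$$
Put $\omega=-1/v''(y)>0$, and let $\nu$ assign mass $p_{a,i}\,\omega_i$ to the point $\sigma_i$. The polynomial $\eta x^2-\dot\eta x+\dot\lambda$ is orthogonal to $1$ and $x$ under $\nu$. It therefore equals $\eta(x-x_1)(x-x_2)$, so
$$\dot\lambda=\eta x_1x_2,\qquad \dot\eta=\eta(x_1+x_2).$$
Consequently,
$$\dot\theta=1-\frac{\dot\eta}{\lambda}+\frac{\eta\dot\lambda}{\lambda^2}=\frac{(\lambda-\eta x_1)(\lambda-\eta x_2)}{\lambda^2}.$$
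By (13), $\lambda-\eta x$ is positive on the support of $\nu$, and hence on its convex hull. So $\dot\theta>0$, which proves part 1.

For part 3, if $I=0$ then $\eta=0$ and $\dot\lambda=0$. If $I>0$ then $\eta>0$, and it suffices to show $x_1\le0\le x_2$. For a binary segment, the roots are the two values of $\sigma$, which have opposite signs.

Now assume (MU). Convexity of $v'$ makes $-1/v''$ nondecreasing. Convexity of $1/v'$ makes $-(v')^2/v''$ nonincreasing. Since $y$ increases with $\sigma$ and $\mathbb E_a\sigma=0$, the covariance inequality gives
$$\mathbb E_a[\omega\sigma]\ge0,\qquad \mathbb E_a[\omega(\lambda-\eta\sigma)^2\sigma]\le0 .$$
These are integrals under $\nu$ of polynomials of degree one and three. By the Gauss rule,
$$w_1x_1+w_2x_2\ge0,\qquad w_1(\lambda-\eta x_1)^2x_1+w_2(\lambda-\eta x_2)^2x_2\le0 .$$
The first inequality implies $x_2\ge0$, and the second implies $x_1\le0$. ∎

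### B.3 Proof of Lemma 6

For each $I$, the section $\{m:(m,I)\in\mathcal D\}$ is a nonempty open interval that is unbounded above. Adding constants to $y$ shows that $V(a,m,I)\to\sup v$ as $m\to\infty$. As $m$ falls to the lower end of the section, $V\to-\infty$ uniformly in $a$. Otherwise, compactness of (12) would place that endpoint inside the section.

So for every level $\ell<\sup v-\min g$, the equation $U(m,I)=\ell$ has a unique solution $m^\ell(I)$. It is continuous in $I$, because $U$ is continuous and strictly increasing in $m$. Viability allows $\ell=0$, and $m(\cdot)=m^0(\cdot)$.

Similarly, if $\ell+g(a)<\sup v$, let $m^\ell_a(I)$ solve $V(a,m,I)-g(a)=\ell$. This function is $C^1$ with derivative $-\theta$. We have $m^\ell\le m_a^\ell$, with equality where $a$ is optimal.

**Effort rises with incentives.** Let $a$ be optimal at $(m^\ell(I),I)$, and take $I'>I$ and $b\in A$ with $b<a$. Along the curve $x\mapsto(m_a^\ell(x),x)$, Lemma 5(1) gives
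$$\frac{d}{dx}V(b,m_a^\ell(x),x)=V_m(b,\cdot)\,\big[\theta(b,\cdot)-\theta(a,\cdot)\big]<0 .$$
Hence
$$V(b,m^\ell(I'),I')\le V(b,m_a^\ell(I'),I')<V(b,m^\ell(I),I)\le\ell+g(b).$$
Thus every action optimal at $(m^\ell(I'),I')$ is at least $a$. With $\ell=0$, this shows that $\Gamma$ is totally ordered. It is nonempty and compact by continuity.

To prove (6), take $(m,I,a)$ as in the statement and let $\ell=U(m,I)\ge0$. I modify this triple twice without lowering the objective.

**Moving the incentive into $[0,B]$.** Let $I'$ be the point of $[0,B]$ nearest to $I$. Let $a'$ be optimal at $(m^\ell(I'),I')$, with $a'=a$ if $I'=I$. Then $(a'-a)(B-I')\ge0$. Indeed, if $I>B$ then $I'=B$, and if $I<0$ then $a'\ge a$ by the previous step.

The derivative of $x\mapsto m_a^\ell(x)+ax$ is $a-\theta$, which has the sign of $x$ by Lemma 5(2). Since $I'$ lies between $0$ and $I$, we have $m_a^\ell(I')+aI'\le m+aI$. Therefore
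$$a'(B-I')-m^\ell(I')\ \ge\ a(B-I')-m_a^\ell(I')\ \ge\ a(B-I)-m .$$

**Removing the rent.** By Lemma 5(3), for $b<a'$ the difference $V(a',\cdot,I')-V(b,\cdot,I')$ is nonincreasing in $m$. Lower $m$ from $m^\ell(I')$ to $m(I')$. Action $a'$ remains weakly better than every lower action, so some $a''\ge a'$ is optimal at $(m(I'),I')$. Then $(I',a'')\in\Gamma$. Since $B\ge I'$,
$$a''(B-I')-m(I')\ \ge\ a'(B-I')-m^\ell(I').\qquad∎$$

### B.4 Proof of Proposition 2

The proof uses (MU) only through Lemma 6, so it also applies to binary segments.

**The fixed point.** For $B\in[0,Q]$, let $(I_B,a_B)$ be the greatest maximizer of $a(B-I)-m(I)$ on the compact chain $\Gamma$. This selection is nondecreasing in $B$. To see this, suppose $B<B'$ and that the selection at $B'$ lies strictly below the selection at $B$. The objective has increasing differences in $a$ and $B$, so $(I_B,a_B)$ is also a maximizer at $B'$. This contradicts the choice of the greatest maximizer.

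The map $B\mapsto(Q+(n-1)I_B)/n$ is thus nondecreasing from $[0,Q]$ to itself. Every such map has a fixed point (Tarski, 1955). Let $B^*$ be one, and write $(I^*,a^*)=(I_{B^*},a_{B^*})$. Let $y^*$ attain $V(a^*,m(I^*),I^*)$, and put
$$y^j=q^j-\frac{q-y^*}{n},\qquad r=\frac{q+(n-1)y^*}{n}.$$
Then $\sum_jy^j=y^*$ and $\Delta\cdot r=B^*$.

Principal $j$ offers $y^j+W$. At this profile the agent selects $(y^1,\dots,y^n)$ and $a^*$. This is optimal, since her available aggregate contracts form the set $y^*+W$ and $U(m(I^*),I^*)=0$. At all other profiles she makes any optimal choice. Each principal receives
$$\Pi=\frac{p_{a^*}\cdot(q-y^*)}{n}=p_0\cdot r+a^*(B^*-I^*)-m(I^*).$$

**Accepted deviations.** Suppose principal $j$ deviates and the agent accepts, selecting $z$ from his menu and choosing $a$. Let $\hat y$ be her aggregate contract, and let $m=p_0\cdot\hat y$ and $I=\Delta\cdot\hat y$. A rival's menu lets her add any element of $W$. Hence $a$ is optimal at $(m,I)$ and $U(m,I)\ge0$.

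Since $\hat y-z-(y^*-y^j)\in W$, principal $j$ receives
$$p_a\cdot(q^j-z)=p_a\cdot(r-\hat y)=p_0\cdot r+a(B^*-I)-m .$$
By (6), this is at most $\Pi$.

**Rejected deviations.** These yield $0$, so it remains to show that $\Pi\ge0$. By Jensen's inequality, $V(a,m,0)=v(m)$ for all $a$. Let $\underline a$ be the least-cost action in the definition of viability. Then $(0,\underline a)\in\Gamma$ and $m(0)=h(g(\underline a))$.

We have $a^*\ge\underline a$. Otherwise the ordering of $\Gamma$ would force $I^*=0$, and $(0,\underline a)$ would be a greater maximizer. Optimality at $B^*\le Q$ now gives
$$p_{a^*}\cdot y^*-m(0)\le(a^*-\underline a)B^*\le(a^*-\underline a)Q .$$
Hence $n\Pi\ge p_{\underline a}\cdot q-h(g(\underline a))\ge0$. ∎

### B.5 Proof of Corollary 1

A binary technology lies in a binary segment of strictly positive distributions. For this segment, $W$ consists of the vectors with conditional mean zero on both cells. By Jensen's inequality, any contract $\bar y$ that is constant on each cell satisfies
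$$V(a,\,p_0\cdot\bar y,\,\Delta\cdot\bar y)=p_a\cdot v(\bar y)\quad\text{for all }a.\tag{14}$$

Construct $y^j$, $y^*$, $a^*$, $r$ and $\Pi\ge0$ as in B.4, and let principal $j$ offer only $y^j$. By (13), $y^*$ is constant on cells. By (14), it is optimal for the agent to accept and choose $a^*$.

Suppose a deviation produces an accepted aggregate contract $\hat y$ and an action $a$. Let $\bar y$ replace $\hat y$ on each cell by its conditional certainty equivalent. This leaves the agent's utility from every action unchanged, and $p_a\cdot\bar y\le p_a\cdot\hat y$. By (14), $a$ is optimal at $(p_0\cdot\bar y,\Delta\cdot\bar y)$ and $U\ge0$ there. By (6), the deviator receives
$$p_a\cdot(r-\hat y)\le p_a\cdot(r-\bar y)\le\Pi .$$
A rejected deviation yields $0\le\Pi$. ∎
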